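\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\DPP}{\mathrm{DPP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\title[On the half-turn symmetry]{On the half-turn symmetry of alternating sign matrices and descending plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that, in the weighted equinumeracy of alternating sign matrices (ASMs) and descending plane partitions (DPPs), the half-turn of an ASM corresponds to the parity of the sum of parts of a DPP. Specifically, the generating function for half-turn symmetric $n\times n$ ASMs, with arbitrary weights for inversions, $-1$'s and a boundary statistic, equals the corresponding generating function for all DPPs of order~$n$, each counted with the sign given by this parity. The unweighted case is due to Stanton. It follows that the weighted ASM--DPP identity lifts to an isomorphism of representations of the group generated by the horizontal and vertical reflections. For even~$n$, we also construct an explicit involution on DPPs which preserves the numbers of special and nonspecial parts, and whose fixed points have the same two-parameter generating function as half-turn symmetric ASMs.
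\end{abstract}
\maketitle

\section{Preliminaries}
Mills, Robbins and Rumsey~\cite{MRR} conjectured that three statistics on alternating sign matrices (ASMs) have the same joint distribution as three statistics on the descending plane partitions (DPPs) of Andrews~\cite{And}. This was proved by Behrend, Di Francesco and Zinn-Justin~\cite{BDZ1}, who later added a fourth statistic~\cite{BDZ2}.

Each type of object has a conspicuous feature about which these theorems say nothing. An ASM can be rotated and reflected, whereas the only corresponding operation on DPPs found in~\cite{MRR} is a single reflection. A DPP has a sum of parts, whose generating function is a simple product but which has no evident meaning for ASMs. These matters are raised at the end of~\cite{BDZ1}, together with an observation of Stanton which links them: the number of half-turn symmetric ASMs is the number of DPPs with even sum minus the number with odd sum. That observation is verified by comparing product formulae, and such formulae are not available once general weights are introduced.

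The aim of this paper is to show that the link persists for arbitrary weights. The half-turn of ASMs and the multiplication of each DPP by its sign are then conjugate operators, on each of the graded pieces determined by the statistics. For even order, we also realize the half-turn as an operation on the DPPs themselves.

These results fall short of the larger goal of finding a directly defined ASM statistic with the distribution of the sum of parts, since they account only for its parity. A statistic can of course be transported along a bijection, such as that of Fischer and Konvalinka~\cite{FK}, and a bijection and transported statistic have recently been announced by Schlosser~\cite{Sch}. No bijection between ASMs and DPPs is used here.

The paper is organized as follows. Sections~\ref{defin} and~\ref{stat} contain the definitions, and Section~\ref{results} contains the main results and an account of related work. The signed enumeration is carried out in Section~\ref{signed}, and the involution is constructed in Section~\ref{invol}. In Section~\ref{discuss}, we treat the reflections and list some remaining questions.

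\subsection{Definitions}\label{defin}
An ASM is a square matrix with entries in $\{0,1,-1\}$ such that, along every row and column, the nonzero entries alternate in sign and sum to~$1$. Let $\ASM(n)$ be the set of $n\times n$ ASMs. The half-turn of $A\in\ASM(n)$ is the ASM $A^\pi$ given by
\[A^\pi_{ij}=A_{n+1-i,n+1-j}.\]

A DPP with $d\ge0$ rows, of lengths $\lambda_1,\ldots,\lambda_d$, is an array of positive integers $D_{ij}$, for $1\le i\le d$ and $i\le j\le\lambda_i+i-1$, which decrease weakly along rows, decrease strictly down columns and satisfy
\[D_{11}>\lambda_1\ge D_{22}>\lambda_2\ge\ldots\ge D_{dd}>\lambda_d.\]
The integers $D_{ij}$ are the parts of~$D$, and their sum is denoted~$|D|$. A part is special if $D_{ij}\le j-i$. Let $\DPP(n)$ be the set of DPPs with no part larger than~$n$.

\subsection{Statistics and generating functions}\label{stat}
Let $n\ge2$. As in~\cite{BDZ1,BDZ2}, define, for $A\in\ASM(n)$ and $D\in\DPP(n)$,
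\begin{align*}
\nu(A)&=\textstyle\sum_{i<i',\;j'\le j}A_{ij}A_{i'j'},\\
\mu(A)&=\text{number of $-1$'s},\\
\rho_1(A)&=\text{number of $0$'s before the $1$ in the first row},\\
\rho_2(A)&=\text{number of $0$'s after the $1$ in the last row},\\[1mm]
\nu(D)&=\text{number of nonspecial parts},\\
\mu(D)&=\text{number of special parts},\\
\rho_1(D)&=\text{number of parts equal to $n$},\\
\rho_2(D)&=\text{(number of parts equal to $n-1$)}+\text{(number of rows of length $n-1$)}.
\end{align*}
The result of~\cite[Thm.~1]{BDZ2} is that
\begin{equation}\label{BDZ}
(\nu,\mu,\rho_1,\rho_2)\text{ has the same distribution on $\ASM(n)$ and on $\DPP(n)$.}
\end{equation}
The half-turn preserves $\nu$ and $\mu$ and interchanges $\rho_1$ and $\rho_2$, so it preserves $\rho_1+\rho_2$. We therefore consider
\begin{align*}
Z^\pi_\ASM(n,x,y,z)&=\sum_{A\in\ASM(n),\;A^\pi=A}x^{\nu(A)}\,y^{\mu(A)}\,z^{\rho_1(A)+\rho_2(A)},\\
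Z^-_\DPP(n,x,y,z)&=\sum_{D\in\DPP(n)}(-1)^{|D|}\,x^{\nu(D)}\,y^{\mu(D)}\,z^{\rho_1(D)+\rho_2(D)}.
\end{align*}
For example, writing a slash between rows, the elements $\emptyset$, $2$, $3$, $3\,1$, $3\,2$, $3\,3$ and $3\,3/2$ of $\DPP(3)$ give
\[Z^-_\DPP(3,x,y,z)=1+xz-xz+xyz^2-x^2z^3+x^2z^3+x^3z^4.\]
The three surviving terms are the weights of the three half-turn symmetric elements of $\ASM(3)$.

\subsection{The main results}\label{results}
The first result is as follows.
\begin{theorem}\label{main}
For any $n\ge2$, and any prescribed values of $\nu$, $\mu$ and $\rho_1+\rho_2$, the number of half-turn symmetric elements of $\ASM(n)$ equals the number of elements of $\DPP(n)$ with $|D|$ even minus the number with $|D|$ odd.

Equivalently,
\[Z^\pi_\ASM(n,x,y,z)=Z^-_\DPP(n,x,y,z),\quad\text{for any $x$, $y$ and $z$.}\]
\end{theorem}
In particular, each of these differences is nonnegative. For even~$n$, the second result identifies a set of DPPs which they count, once the boundary statistic is summed over.
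\begin{theorem}\label{half}
Let $n$ be even. The operation $D\mapsto D^\pi$ defined in Section~\ref{invol} is an involution on $\DPP(n)$ which preserves $\nu$ and $\mu$, and
\[\sum_{D\in\DPP(n),\;D^\pi=D}x^{\nu(D)}\,y^{\mu(D)}=Z^\pi_\ASM(n,x,y,1).\]
Consequently, there exists a bijection from $\ASM(n)$ to $\DPP(n)$ which preserves $\nu$ and $\mu$ and commutes with~$\pi$.
\end{theorem}

The known cases, and the most closely related work, are as follows.
\begin{itemize}
\item\textit{$x=y=z=1$.} This case of Theorem~\ref{main} is part of Stanton's cyclic sieving result for rotation of ASMs. See~\cite[Thm.~2.2]{SDC} and~\cite[Sec.~1]{Sta}. It is an instance of the $q=-1$ phenomenon of Stembridge~\cite{Ste}.
\item\textit{$y=0$, $z=1$.} The DPPs with no special parts have generating function $\sum x^{\nu(D)}q^{|D|}=\prod_{i=1}^n\sum_{j=0}^{i-1}(xq^i)^j$, by the bijection of~\cite{Str}. This case follows by setting $q=-1$ and comparing with the products for half-turn symmetric permutations in~\cite[Sec.~3.1]{RS}.
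\item\textit{Factorizations for half-turn symmetric ASMs.} Robbins~\cite[Conj.~3.3]{Rob} conjectured a factorization, for even order, in which one factor is a generating function for cyclically symmetric plane partitions. Formulae for the relevant six-vertex partition functions were obtained by Kuperberg~\cite{Kup} for even order and by Razumov and Stroganov~\cite{RS} for odd order. These formulae are the starting point of Section~\ref{ASMproof}.
\item\textit{Totally symmetric self-complementary plane partitions.} For these objects, an involution corresponding to the half-turn was proposed by Mills, Robbins and Rumsey~\cite[Conj.~4]{MRR2}. Their conjecture, which involves a boundary statistic but not $\nu$ or~$\mu$, was proved by Zhang~\cite{Zha}, also by way of a signed enumeration.
\end{itemize}

\section{The signed enumeration}\label{signed}
In this section, Theorem~\ref{main} will be proved by expressing both generating functions in terms of two sequences of determinants.

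We regard $x$, $y$ and $z$ as generic, and set
\[P=1+x^2s,\qquad R=\frac{s}{1+y^2s},\qquad\theta=1-z^{-2},\qquad\psi_l(t)=\frac{t^l}{1-\theta t}.\]
To a rational function $\phi(t)$ with no pole at $0$ or~$1$, associate the power series in~$s$
\begin{gather*}
\cE(\phi)=\phi(P)-\phi(R),\qquad
\cO(\phi)=x\,\phi(P)+\frac{\phi(R)}{1+y^2s},\\
\cF(\phi)=\phi(P)-yR\,\phi(R).
\end{gather*}
Let $[s^k]$ denote extraction of the coefficient of~$s^k$. For $m\ge1$, define
\[E_m=\det_{0\le k,l\le m-1}\bigl([s^k]\cE(\psi_{l+1})\bigr),\qquad
O_m=\det_{0\le k,l\le m-1}\bigl([s^k]\cO(\psi_l)\bigr).\]
Also define the $(2m+1)\times(2m+1)$ matrix
\[N_m=\begin{pmatrix}\mathsf F&\mathsf E\\-\mathsf O&0\end{pmatrix},\qquad
\begin{aligned}
\mathsf F&=\bigl([s^k]\cF(\psi_l)\bigr)_{0\le k\le m,\;0\le l\le m},\\
\mathsf E&=\bigl([s^k]\cE(\psi_l)\bigr)_{0\le k\le m,\;1\le l\le m},\\
\mathsf O&=\bigl([s^k]\cO(\psi_l)\bigr)_{0\le k\le m-1,\;0\le l\le m}.
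\end{aligned}\]

\begin{proposition}\label{ASMprop}
For any $m\ge1$,
\begin{align*}
z^2\,Z^\pi_\ASM(2m,x,y,z)&=E_mO_m,\\
z^2\,Z^\pi_\ASM(2m+1,x,y,z)&=\frac{y\,E_{m+1}O_m+E_mO_{m+1}}{1+x+y}.
\end{align*}
\end{proposition}
\begin{proposition}\label{DPPprop}
For any $m\ge1$,
\[z^2\,Z^-_\DPP(2m,x,y,z)=E_mO_m,\qquad z^2\,Z^-_\DPP(2m+1,x,y,z)=\det N_m.\]
\end{proposition}
\begin{proposition}\label{detprop}
For any $m\ge1$,
\[(1+x+y)\det N_m=y\,E_{m+1}O_m+E_mO_{m+1}.\]
\end{proposition}
Since the two generating functions are polynomials, these propositions together give Theorem~\ref{main}. They are proved in the next three subsections.

\subsection{Proof of Proposition~\ref{ASMprop}}\label{ASMproof}
In this subsection, we take a partially homogeneous limit of the formulae of Kuperberg and of Razumov and Stroganov. The idea of passing from spectral parameters to a determinant in the weights themselves is taken from~\cite[Secs.~2.1 \&~3.1]{BDZ1}.

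Say that position $(i,j)$ of $A\in\ASM(n)$ has type~$c$ if $A_{ij}\ne0$. If $A_{ij}=0$, say that it has type~$a$ if $\sum_{j'<j}A_{ij'}=\sum_{i'<i}A_{i'j}$, and type~$b$ otherwise. These are the vertex types of the six-vertex model, and by~\cite[Sec.~2.1]{BDZ1} the numbers of positions of types $a$, $b$ and $c$ are
\begin{equation}\label{types}
2\nu(A),\qquad n(n-1)-2\nu(A)-2\mu(A),\qquad n+2\mu(A).
\end{equation}
The first row contains $\rho_1(A)$ positions of type~$a$ and one of type~$c$. If $A^\pi=A$, then opposite positions $(i,j)$ and $(n+1-i,n+1-j)$ have the same type, and for odd~$n$ the central position has type~$c$.

Take parameters $\xi$, $\eta$, $u_i=u_{n+1-i}$ and $v_j=v_{n+1-j}$. Give position $(i,j)$, according to its type, the weight
\[a_{ij}=\sin(\xi+u_i-v_j),\qquad b_{ij}=\sin(\eta-u_i+v_j)\qquad\text{or}\qquad c=\sin(\xi+\eta).\]
Let $W_n$ be the sum, over half-turn symmetric $A\in\ASM(n)$, of the product of the weights of one position from each pair of distinct opposite positions. Define
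\begin{gather*}
\Pi_m=\frac{\prod_{i,j=1}^ma_{ij}b_{ij}}{\prod_{1\le i<j\le m}\sin(u_j-u_i)\sin(v_i-v_j)},\\
I_m=\Pi_m\det_{1\le i,j\le m}\Bigl(\frac{c}{a_{ij}b_{ij}}\Bigr),\qquad
J_m=\Pi_m\det_{1\le i,j\le m}\Bigl(\frac1{a_{ij}}+\frac1{b_{ij}}\Bigr).
\end{gather*}
The following are the results of~\cite[Thm.~10]{Kup} and~\cite[Thm.~1]{RS}, written with additive parameters and with all weights divided by $2\sqrt{-1}$.
\begin{theorem*}[Kuperberg; Razumov, Stroganov]
\begin{equation}\label{KRS}
W_{2m}=I_mJ_m,\qquad W_{2m+1}=\frac{I_{m+1}J_m+I_mJ_{m+1}}{a_{m+1,m+1}+b_{m+1,m+1}+c}.
\end{equation}
\end{theorem*}
We need the specialization in which $u_1=u_n$ is arbitrary and all other $u_i$, and all~$v_j$, are zero. Set
\begin{gather*}
a=\sin\xi,\quad b=\sin\eta,\quad\tilde a=\sin(\xi+u_1),\quad\tilde b=\sin(\eta-u_1),\\
x=\frac ab,\qquad y=\frac cb,\qquad z^2=\frac{\tilde a\,b}{a\,\tilde b}.
\end{gather*}
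The triples $(x,y,z^2)$ obtained in this way include an open set, so it suffices to consider them. With $m=\lfloor n/2\rfloor$, it follows from~\eqref{types} that
\begin{equation}\label{WZ}
W_n=b^{(n-1)(n-2)/2}\,\tilde b^{\,n-1}\,c^m\,Z^\pi_\ASM(n,x,y,z).
\end{equation}

To specialize $I_m$ and $J_m$, first keep all parameters general and introduce
\[f_i=\frac{\sin(\xi+u_i)}a,\quad g_j=\frac{\sin(\eta+v_j)}b,\quad
w_i=\frac{c\sin u_i}{abf_i},\quad s_j=-\frac{b\sin v_j}{acg_j}.\]
Then
\[1-w_i=\frac{\sin(\eta-u_i)}{bf_i},\quad1+y^2s_j=\frac{\sin(\xi-v_j)}{ag_j},\quad
w_is_j=-\frac{\sin u_i\sin v_j}{a^2f_ig_j}.\]
Now use the identity
\[\sin\xi\,\sin(\xi+u-v)=\sin(\xi+u)\sin(\xi-v)+\sin u\sin v,\]
and the same identity with $(\xi,u,v)$ replaced by $(\eta,-u,-v)$. Writing $P_j$ and $R_j$ for the values of $P$ and $R$ at $s=s_j$, we obtain
\[a_{ij}=af_ig_j\,(1+y^2s_j)(1-w_iR_j),\qquad b_{ij}=bf_ig_j\,(1-w_iP_j).\]
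Hence
\begin{align*}
\frac{c}{a_{ij}b_{ij}}&=\frac{c}{abf_i^2g_j^2\,(1+y^2s_j)(P_j-R_j)}\;\cE\Bigl(\frac{t}{1-w_it}\Bigr)\Big|_{s=s_j},\\
\frac1{a_{ij}}+\frac1{b_{ij}}&=\frac1{af_ig_j}\;\cO\Bigl(\frac1{1-w_it}\Bigr)\Big|_{s=s_j}.
\end{align*}
Furthermore,
\[w_j-w_i=\frac{c\sin(u_j-u_i)}{abf_if_j},\qquad s_j-s_i=\frac{b\sin(v_i-v_j)}{acg_ig_j},\]
so the denominator of $\Pi_m$ is
\[a^{m(m-1)}\prod_{i=1}^m(f_ig_i)^{m-1}\prod_{1\le i<j\le m}(w_j-w_i)(s_j-s_i).\]

A determinant $\det\bigl(K(w_i,s_j)\bigr)$ divided by $\prod_{i<j}(w_j-w_i)(s_j-s_i)$ is the determinant of the successive divided differences of~$K$ in its two arguments. In our specialization, $(w_1,\ldots,w_m)=(\theta,0,\ldots,0)$ and every $s_j$ is zero. The divided differences in~$s$ become the coefficients of powers of~$s$, and the divided difference of $1/(1-wt)$ at $w_1,\ldots,w_{l+1}$ becomes
\[\frac{t^l}{(1-w_1t)\cdots(1-w_{l+1}t)}=\psi_l(t).\]
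The two determinants therefore become $E_m$ and~$O_m$. In the prefactors, all $f_i$ and $g_j$ become~$1$, except for $f_1=\tilde a/a$, and $\prod_{i,j}a_{ij}b_{ij}$ becomes $(ab)^{m(m-1)}(\tilde a\tilde b)^m$. Collecting these factors gives
\begin{equation}\label{IJ}
I_m=b^{(m-1)^2}\,\tilde b^{\,m-1}\,c^m\,z^{-2}E_m,\qquad J_m=b^{m(m-1)}\,\tilde b^{\,m}\,O_m.
\end{equation}
For $m\ge1$, the denominator in~\eqref{KRS} becomes $b(1+x+y)$. Substituting~\eqref{WZ} and~\eqref{IJ} into~\eqref{KRS} now gives Proposition~\ref{ASMprop}.

\subsection{Proof of Proposition~\ref{DPPprop}}\label{DPPproof}
In this subsection, the signed generating function will be written as an $n\times n$ determinant, whose rows and columns will then be separated according to parity.

We use the lattice paths of Lalonde~\cite{Lal}, in the form given in~\cite[Sec.~2.2]{BDZ1}. Set $\lambda_0=n$ and $\lambda_{d+1}=0$. The elements of $\DPP(n)$ with row lengths $\lambda_1,\ldots,\lambda_d$ correspond bijectively to the families of vertex-disjoint paths, with unit east and south steps, in which path~$i$ runs from $(0,\lambda_{i-1}-1)$ to $(\lambda_i,0)$, for $1\le i\le d+1$. An east step of path~$i$ at height $r-1$ represents a part~$r$ in row~$i$. This part is nonspecial if the step lies above the line $\{(\kappa,\kappa-1)\}$, and special if it lies below.

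Let $\omega_r=(-1)^r$ for $r\le n-2$, and $\omega_r=(-1)^rz$ for $r=n-1$ and $r=n$. Give an east step at height $r-1$ the weight $x\omega_r$ above the line and $y\omega_r$ below it. Give a path which starts at $(0,n-2)$ a further factor~$z$, noting that such a path is present exactly when there is a row of length $n-1$. The weight of a family is then the term of $Z^-_\DPP(n,x,y,z)$ for the corresponding DPP.

For $0\le i\le n-1$ and $1\le\lambda\le n$, let $M_{i\lambda}$ be the total weight of the paths from $(0,\lambda-1)$ to $(i,0)$. As in~\cite[Sec.~2.2]{BDZ1}, the Lindstr\"om--Gessel--Viennot theorem~\cite{GV} and an expansion in minors give
\begin{equation}\label{LGV}
Z^-_\DPP(n,x,y,z)=\sum_{T\subset\{1,\ldots,n-1\}}\det M_{\{0\}\cup T,\,T\cup\{n\}}
=\det\bigl(M_{i\lambda}-\delta_{i\lambda}\bigr).
\end{equation}

Cut each path at the unique point $(\kappa,\kappa-1)$ at which it meets the line, where a path ending at $(0,0)$ is extended to $(0,-1)$ and assigned $\kappa=0$. This gives $M=BU$, where, for $0\le\kappa\le n-1$,
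\[B_{i\kappa}=y^{i-\kappa}\,h_{i-\kappa}(\omega_1,\ldots,\omega_\kappa),\qquad
U_{\kappa\lambda}=z^{\delta_{\lambda,n-1}}\,x^\kappa\,h_\kappa(\omega_\kappa,\ldots,\omega_\lambda).\]
Here $h_j$ is the complete symmetric polynomial, $h_0=1$, and $U_{\kappa\lambda}=0$ for $\kappa>\lambda$. The matrix $B$ is lower unitriangular. By the usual inversion between complete and elementary symmetric polynomials, multiplication by $B^{-1}$ changes~\eqref{LGV} to
\[Z^-_\DPP(n,x,y,z)=\det(U-V),\qquad
V_{\kappa\lambda}=[u^{\kappa-\lambda}]\prod_{r=1}^{\kappa-1}\bigl(1-(-1)^ryu\bigr).\]
The product is $(1-y^2u^2)^k$ for $\kappa=2k+1$, and $(1+yu)(1-y^2u^2)^{k-1}$ for $\kappa=2k>0$. Therefore
\begin{equation}\label{V}
\begin{aligned}
V_{2k,2l}&=[s^k]R^l,&V_{2k,2l+1}&=[s^k]\,yR^{l+1},\\
V_{2k+1,2l}&=0,&\qquad V_{2k+1,2l+1}&=[s^k]\,\frac{R^l}{1+y^2s}.
\end{aligned}
\end{equation}

The entries of $U$ are found by pairing consecutive factors in the generating series $\prod_{r=\kappa}^\lambda(1-\omega_ru)^{-1}$. In the columns $\lambda\le n-2$, this gives
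\begin{equation}\label{U}
\begin{aligned}
U_{2k,2l}&=[s^k]P^l,&U_{2k,2l+1}&=[s^k]P^l,\\
U_{2k+1,2l}&=0,&\qquad U_{2k+1,2l+1}&=-[s^k]\,xP^l.
\end{aligned}
\end{equation}
For the last two columns we use, for $0\le k\le l$, the quantities
\[\gamma_{kl}=x^{2k}\,[v^k]\frac1{(1-z^2v)(1-v)^{l-k}}
=x^{2k}\,[s^k]\frac{(1+s)^l}{1-(z^2-1)s}=z^{-2}\,[s^k]\psi_l(P),\]
where the second equality follows from the substitution $v=s/(1+s)$ in a residue.

Suppose first that $n=2m$. The generating series for $(\kappa,\lambda)=(2k,n)$, $(2k+1,n)$ and $(2k+1,n-1)$ are $(1-z^2u^2)^{-1}$ multiplied by
\[\frac{1+u}{(1-u^2)^{m-k}},\qquad\frac1{(1-u^2)^{m-1-k}}\qquad\text{and}\qquad\frac{1-zu}{(1-u^2)^{m-1-k}}\]
respectively. Thus
\[U_{2k,n}=\gamma_{km},\qquad U_{2k+1,n}=0,\qquad U_{2k+1,n-1}=-xz^2\gamma_{k,m-1}.\]
It follows that $U-V$ vanishes at every position with $\kappa$ odd and $\lambda$ even. Since $\psi_l(R)\equiv R^l\pmod{s^{l+1}}$, the block with $\kappa$ and $\lambda$ even has as its columns the first $m$ coefficients of
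\[\cE(t),\;\ldots,\;\cE(t^{m-1}),\;z^{-2}\cE(\psi_m),\]
and the block with $\kappa$ and $\lambda$ odd has as its columns the first $m$ coefficients of
\[-\cO(1),\;\ldots,\;-\cO(t^{m-2}),\;-\cO(\psi_{m-1}).\]
By the relation
\begin{equation}\label{psi}
t^l=\psi_l-\theta\,\psi_{l+1},
\end{equation}
each $t^l$ can be replaced by $\psi_l$ without changing the determinants of the blocks. These determinants are therefore $z^{-2}E_m$ and $(-1)^mO_m$. Interchanging columns $2l-1$ and $2l$, for $l=1,\ldots,m$, aligns the parities of the rows and columns and contributes a further sign $(-1)^m$. This proves the first equation of Proposition~\ref{DPPprop}.

Now suppose that $n=2m+1$. The generating series for $(\kappa,\lambda)=(2k,n)$, $(2k+1,n)$, $(2k,n-1)$ and $(2k+1,n-1)$ are $(1-z^2u^2)^{-1}(1-u^2)^{k-m}$ multiplied by $1$, $1-u$, $1+zu$ and $(1-u)(1+zu)$ respectively. Thus
\begin{align*}
U_{2k,n}&=\gamma_{km},&U_{2k,n-1}&=z\,\gamma_{km},\\
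U_{2k+1,n}&=-x\,\gamma_{km},&U_{2k+1,n-1}&=xz(z-1)\,\gamma_{km}.
\end{align*}
Add $z(z-1)$ times column~$n$ of $U-V$ to column $n-1$. Since column~$n$ of~$V$ is zero, the effect is to replace $U_{2k,n-1}$ by $z^2\gamma_{km}$ and $U_{2k+1,n-1}$ by~$0$.

Represent a column by the pair of series whose coefficients are its entries in the even rows and in the odd rows. By~\eqref{V} and~\eqref{U}, the even columns are now
\[\bigl(\cE(\phi),0\bigr),\qquad\phi=t,\ldots,t^{m-1},\psi_m,\]
and the odd columns are
\[\bigl(\cF(\phi),-\cO(\phi)\bigr),\qquad\phi=1,\ldots,t^{m-1},z^{-2}\psi_m.\]
Place the even rows before the odd rows, and the odd columns before the even columns. These are the same permutation, because rows are numbered from~$0$ and columns from~$1$. Using~\eqref{psi} again, the determinant is $z^{-2}\det N_m$, which proves the second equation.

\subsection{Proof of Proposition~\ref{detprop}}
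Define column vectors $\mathbf u$ and $\mathbf v$, indexed by $0,\ldots,m$, by requiring that
\[\mathbf u^{T}\mathbf a=\det\begin{pmatrix}\mathsf E&\mathbf a\end{pmatrix},\qquad
\mathbf a^{T}\mathbf v=\det\begin{pmatrix}\mathsf O\\\mathbf a^{T}\end{pmatrix}\]
for every column vector~$\mathbf a$. Laplace expansion along the last $m$ rows and the last $m$ columns gives
\[\det N_m=\mathbf u^{T}\mathsf F\,\mathbf v.\]
(The overall sign can be checked by taking $\mathsf E^T=\mathsf O=(I\;\;0)$, for which both sides equal $\mathsf F_{mm}$.)

The three series associated with any function $\phi$ are related by
\begin{equation}\label{rel}
(1+x+y)\,\cF(\phi)=y\,\cE(t\phi)+\cE(\phi)+(1-xys)\,\cO(\phi).
\end{equation}
Indeed, the coefficients of $\phi(P)$ and $\phi(R)$ on the right-hand side are
\[yP+1+x(1-xys)=1+x+y,\qquad-yR-1+\frac{1-xys}{1+y^2s}=-(1+x+y)\,yR.\]
Apply~\eqref{rel} with $\phi=\psi_0,\ldots,\psi_m$, and identify a series with the vector of its first $m+1$ coefficients.

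The vector $\mathbf u^T$ annihilates $\cE(\psi_l)$ for $1\le l\le m$. It also annihilates $\cE(\psi_0)$, which equals $\theta\,\cE(\psi_1)$ by~\eqref{psi}. Its value on $\cE(\psi_{m+1})$ is $E_{m+1}$. The first two terms on the right-hand side of~\eqref{rel} therefore contribute $yE_{m+1}\mathbf v_m=yE_{m+1}O_m$.

By the definition of $\mathbf v$,
\[\sum_{l=0}^m\mathbf v_l\,\cO(\psi_l)\equiv O_{m+1}\,s^m\pmod{s^{m+1}}.\]
The third term therefore contributes $\mathbf u_mO_{m+1}=E_mO_{m+1}$. This proves Proposition~\ref{detprop}.

\section{The half-turn of a DPP ($n$ even)}\label{invol}
In this section, the operation $D\mapsto D^\pi$ will be defined and Theorem~\ref{half} will be proved. The operation is a product of involutions of Bender--Knuth type. The analysis of its fixed points adapts the description of domino tableaux by Berenstein and Kirillov~\cite{BK} to paths which start at different times.

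Let $\alpha$ and $\beta$ be strictly decreasing sequences of nonnegative integers, of equal length. Let $\cT(\alpha,\beta)$ be the set of vertex-disjoint families of paths from $(0,\alpha_i)$ to $(\beta_i,\beta_i)$, with unit east (E) and south (S) steps. By~\cite{GV},
\begin{equation}\label{GVeq}
|\cT(\alpha,\beta)|=\det_{i,j}\binom{\alpha_i}{\beta_j}.
\end{equation}

Cut the paths of $D\in\DPP(n)$ as in Section~\ref{DPPproof}. Path~$i$ is cut at $(\kappa_i,\kappa_i-1)$, where $\kappa_i$ is the number of nonspecial parts in row~$i$. Raise the initial segments by one unit. Reverse the final segments and apply the map $(p,q)\mapsto(q,p-1)$ to them. This gives a bijection
\begin{equation}\label{split}
\DPP(n)\;\cong\;\bigsqcup_{\lambda,\kappa}\;\cT\bigl((n,\lambda),(\kappa,0)\bigr)\times\cT(\lambda-1,\kappa-1).
\end{equation}
The union is over strictly decreasing sequences $\lambda$ and $\kappa$ in $\{1,\ldots,n-1\}$ of equal length, and $1$ is subtracted from every entry. Writing $|\lambda|$ for the sum of the entries of~$\lambda$, we have
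\begin{equation}\label{numu}
\nu(D)=|\kappa|,\qquad\mu(D)=|\lambda|-|\kappa|.
\end{equation}

We now define an involution on $\cT(\alpha,\beta)$. Say that the point $(p,q)$ has position~$p$ and level $q-p$, so that each step lowers the level by~$1$ and all paths end at level~$0$. If $\alpha_i$ is odd, prefix to path~$i$ an east step from $(-1,\alpha_i)$. Every path then starts at an even level, at position $0$ or~$-1$.

Consider the strip between levels $2j+2$ and~$2j$. A path which crosses it does so by the steps EE, SS, ES or SE, and in the last two cases we call the path mixed. A block is a maximal set of mixed paths which enter the strip at consecutive positions.

Suppose that the points of the family at all even levels are fixed. Only the mixed paths can then be varied. Two paths meet at level $2j+1$ exactly when they enter at positions $p$ and $p+1$ and their first steps are E and S respectively. Since the paths leave the strip at distinct positions and in the same order, this can happen only if both are mixed. It follows that, in a block of size~$k$, the paths of type ES are the $e$ rightmost paths, for some $0\le e\le k$. These numbers~$e$ can be chosen freely and independently for the different blocks, except that $e=k$ is forced for a block containing position~$-1$.

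The involution replaces $e$ by $k-e$ in every block, of every strip, which does not contain position~$-1$. For even~$n$, we define $D^\pi$ by applying this involution to both factors in~\eqref{split}. By~\eqref{numu}, this is an involution on $\DPP(n)$ which preserves $\nu$ and~$\mu$. For example, for $n=4$ it fixes the DPP~$2$, interchanges the DPPs $3$ and~$4$, and interchanges the DPPs $4\,4\,1$ and $4\,4\,2$.

For $\epsilon\in\{0,1\}$, let $\alpha^\epsilon$ be the sequence of the numbers $(\alpha_i-\epsilon)/2$ for which $\alpha_i\equiv\epsilon\pmod2$.
\begin{proposition}\label{quot}
If $\beta$ has more odd entries than~$\alpha$, then the involution on $\cT(\alpha,\beta)$ has no fixed points. If $\alpha$ and $\beta$ have equally many odd entries, then its fixed points are in bijection with $\cT(\alpha^0,\beta^0)\times\cT(\alpha^1,\beta^1)$.
\end{proposition}
\begin{proposition}\label{fixed}
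For any $m\ge1$,
\[\sum_{D\in\DPP(2m),\;D^\pi=D}x^{\nu(D)}\,y^{\mu(D)}=E_mO_m\big|_{z=1}.\]
\end{proposition}
The equation in Theorem~\ref{half} follows from Propositions~\ref{ASMprop} and~\ref{fixed}. Together with~\eqref{BDZ}, it shows that for any prescribed $\nu$ and~$\mu$ the two involutions act on sets of equal size and have equally many fixed points. This gives the last statement of the theorem.

\subsection{Proof of Proposition~\ref{quot}}
A family is fixed exactly when every block not containing position~$-1$ has even size~$k$ and $e=k/2$. A fixed family is therefore determined by its sets of positions at the even levels.

In crossing a strip, a block moves from $\{p,\ldots,p+k-1\}$ to $\{p+1,\ldots,p+k\}$, and the other paths move by $0$ or~$2$. Hence, in a fixed family, the number of odd positions is unchanged across the strip, unless there is a block of odd size with $p=-1$, in which case it falls by~$1$. Path~$i$ starts at an odd position exactly when $\alpha_i$ is odd. This proves the first statement. It also shows that, under the hypothesis of the second statement, all blocks of a fixed family have even size.

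Let $X$ and $X'$ be finite sets of integers of equal size, thought of as the positions at which paths enter and leave a strip. We claim that the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The increasing bijection from $X$ to $X'$ moves each element by $0$, $1$ or~$2$, and each maximal run of consecutive integers moved by~$1$ has even size.
\item[(ii)] Some bijection from $X$ to $X'$ moves each element by $0$ or~$2$.
\end{enumerate}
If (i) holds, then in each run $\{p,\ldots,p+k-1\}$ we can instead move $p,p+2,\ldots,p+k-2$ by~$2$ and leave the other elements in place, which gives~(ii). Conversely, a bijection as in~(ii) reverses the order of two elements only when they are consecutive, the smaller is moved and the larger is not. Such pairs are disjoint, and the increasing bijection moves exactly their members by~$1$, which gives~(i). Note also that the bijection in~(ii) is unique, since it is increasing on each parity class.

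Thus a fixed family is equivalent to two independent families, one on the even positions and one on the odd positions, in each of which the paths remain at distinct positions and move by $0$ or~$2$ in each strip. An entry $\alpha_i=2l$ creates a path at position~$0$ and level~$2l$. An entry $\alpha_i=2l+1$ creates a path at position~$-1$ and level $2l+2$. Position~$-1$ must be vacated in the following strip, so this path is at position~$1$ at level~$2l$.

Now halve the levels, and replace each position $p$ by $\lfloor p/2\rfloor$. The two families become arbitrary elements of $\cT(\alpha^0,\beta^0)$ and $\cT(\alpha^1,\beta^1)$, as required.

\subsection{Proof of Proposition~\ref{fixed}}
Let $n=2m$ and $D^\pi=D$. By Proposition~\ref{quot}, applied to the first factor in~\eqref{split}, $\kappa$ has at most as many odd entries as~$\lambda$. Applied to the second factor, it shows that $\kappa$ has at most as many even entries as~$\lambda$. Both inequalities are therefore equalities.

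The fixed DPPs with given $\lambda$ and $\kappa$ are then in bijection with
\[\Bigl(\cT\bigl((m,\lambda^0),(\kappa^0,0)\bigr)\times\cT(\lambda^0-1,\kappa^0-1)\Bigr)\times\cT(\lambda^1,\kappa^1)^2.\]
If $r$ is the common length of $\lambda^1$ and $\kappa^1$, then by~\eqref{numu} each of them has weight
\[x^{2|\kappa^0|}\,y^{2|\lambda^0|-2|\kappa^0|}\cdot x^{r+2|\kappa^1|}\,y^{2|\lambda^1|-2|\kappa^1|}.\]
The sums over $(\lambda^0,\kappa^0)$ and $(\lambda^1,\kappa^1)$ are independent.

By~\eqref{split}, the first sum is $\sum_{D\in\DPP(m)}x^{2\nu(D)}y^{2\mu(D)}$. By the formula of Lalonde~\cite[Thm.~3.1]{Lal}, as given in~\cite[Sec.~2.2]{BDZ1}, this equals
\[\det_{0\le k,l\le m-1}\left(\binom{l+1}kx^{2k}-\binom{k-1}{k-l-1}(-y^2)^{k-l-1}\right)=E_m\big|_{z=1}.\]

In the second sum, $\lambda^1$ and $\kappa^1$ range over all pairs of subsets of $\{0,\ldots,m-1\}$ of equal size. Define $m\times m$ matrices by $L_{lk}=\binom lky^{2(l-k)}$ and $K_{kl}=\binom lkx^{2k}$, for $0\le k,l\le m-1$. By~\eqref{GVeq} and the Cauchy--Binet formula, the second sum is
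\[\det(I+xLK)=\det(L^{-1}+xK).\]
Since
\[(L^{-1})_{kl}=\binom kl(-y^2)^{k-l}=[s^k]\frac{R^l}{1+y^2s},\qquad K_{kl}=[s^k]P^l,\]
this determinant is $O_m|_{z=1}$. This proves Proposition~\ref{fixed}.

\section{Discussion}\label{discuss}
In this final section, we combine Theorem~\ref{main} with the known reflection of DPPs, and then describe the limits of the results.

\subsection{Symmetry operations}
For $A\in\ASM(n)$, let $A^\ast_{ij}=A_{i,n+1-j}$. Let $\ast$ also denote the involution on $\DPP(n)$ of Mills, Robbins and Rumsey~\cite[Sec.~3]{MRR}. We need the following facts, all of which are recorded in~\cite[Sec.~4.2]{BDZ1}.
\begin{itemize}
\item On both sets, $\ast$ preserves $\mu$ and replaces $\nu$ by $\binom n2-\nu-\mu$.
\item For any $D\in\DPP(n)$, $|D|+|D^\ast|=2\binom{n+1}3$.
\item For each value of~$\mu$, the two sets have equally many $\ast$-invariant elements~\cite[Prop.~3]{GPZ}, and there are none if $n$ is even.
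\end{itemize}
\begin{corollary*}
For any $n\ge2$, there is a linear isomorphism $\Phi$ between the rational vector spaces with bases $\DPP(n)$ and $\ASM(n)$ which preserves the gradings by $\nu$ and~$\mu$ and satisfies
\[\Phi(D)^\pi=(-1)^{|D|}\,\Phi(D),\qquad\Phi(D)^\ast=\Phi(D^\ast)\]
for every $D\in\DPP(n)$.
\end{corollary*}
To prove this, let $\sigma$ be the linear map $D\mapsto(-1)^{|D|}D$. By the second fact, $\sigma$ commutes with~$\ast$. By~\eqref{BDZ} and Theorem~\ref{main}, the involutions $\sigma$ and $\pi$ act with equal traces on corresponding graded pieces, and these pieces have equal dimensions. Hence the involutions are conjugate on each piece.

If $\ast$ interchanges two distinct pieces, choose $\Phi$ on one of them so that $\Phi\sigma=\pi\Phi$, and define it on the other by $\Phi(D^\ast)=\Phi(D)^\ast$.

If $\ast$ preserves a piece, it suffices to compare the characters of the two actions of $(\mathbb Z/2)^2$. The traces of~$\ast$ agree by the third fact. A $\ast$-invariant DPP has $|D|=\binom{n+1}3$ with $n$ odd, and this number is even, so $\sigma\ast$ has the same trace as~$\ast$. On ASMs, $\pi\ast$ is conjugate to~$\ast$ by transposition, which preserves $\nu$ and~$\mu$, so it too has the same trace as~$\ast$. The characters therefore agree.

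\subsection{Remaining questions}
Stanton's result also gives the number of quarter-turn symmetric ASMs as $\sum_Dq^{|D|}$ with $q=\sqrt{-1}$. In contrast to the half-turn, this identity does not refine according to~$\mu$. For this value of~$q$,
\[\sum_{D\in\DPP(4)}q^{|D|}\,y^{\mu(D)}=4y-2y^2,\]
whereas both quarter-turn symmetric elements of $\ASM(4)$ are permutation matrices. We have not found operations on DPPs corresponding to the quarter-turn or to transposition.

The involution of Section~\ref{invol} is restricted to even~$n$. For $n=3$, the same rule fixes both of the DPPs $2$ and~$3$, which cancel in the signed enumeration. Even for even~$n$, it does not in general interchange $\rho_1$ and~$\rho_2$. Theorem~\ref{main} and~\eqref{BDZ} show that an involution with all of these properties exists for every~$n$, and that its fixed points are counted by the signed enumeration, but we do not have an explicit construction.

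\end{document}
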